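\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \textbf{#1 :}}

\title{Stationary Quasi-Geostrophic Shallow-Water patches:\\ all bifurcating annuli and limiting right-angle corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the annuli from which stationary vortex patches of the quasi-geostrophic shallow-water equations bifurcate. If $\lambda$ is the inverse Rossby radius, the Fourier mode $\m\geqslant2$ produces a bifurcation from an annulus of outer radius one if and only if $\lambda K_1(\lambda)<1-\frac1\m$, and this annulus is then unique. Every annulus is obtained for every $\m\geqslant2$ and a suitable $\lambda$. This removes the large symmetry assumption from a theorem of Baroncini, Garc\'ia and Roulley. We then continue the solutions globally. For fixed $\lambda$ and large $\m$, the global branch reaches a doubly-connected stationary patch whose outer boundary is regular and whose hole has exactly $\m$ corners, all of them right angles.
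\end{abstract}
\tableofcontents

\section{Introduction}
We first describe the problem and the earlier results, then state our two theorems and outline their proofs.

\subsection{Context and main results}
For $\lambda>0$, the quasi-geostrophic shallow-water equations $(QGSW)_\lambda$ for the potential vorticity $q$ are
$$\partial_tq+\nabla^\perp\psi\cdot\nabla q=0,\qquad(\Delta-\lambda^2)\psi=q\qquad\textnormal{in }\mathbb{R}_+\times\mathbb{R}^2.$$
When $q=\mathbf 1_D$ for a bounded set $D$, we have $\psi=-u_D$, where
$$u_D\triangleq\mathcal G*\mathbf 1_D,\qquad\mathcal G(x)\triangleq\frac1{2\pi}K_0(\lambda|x|).$$
Here and below, $I_n$ and $K_n$ are the modified Bessel functions. We call $D$ a \emph{stationary patch} if $\operatorname{div}(\mathbf 1_D\nabla^\perp u_D)=0$. For a $C^1$ domain, this means that $u_D$ is constant on each component of $\partial D$. The annuli
$$\mathbb A_b\triangleq\{b<|x|<1\},\qquad b\in(0,1),$$
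are the trivial doubly-connected examples.

For the Euler equations ($\lambda=0$), Burbea \cite{B82} obtained rotating patches by bifurcation from the disc, whereas $C^1$ stationary patches are radial by a theorem of G\'omez-Serrano, Park, Shi \& Yao \cite{GPSY21}. Burbea's curves were continued globally by Hassainia, Masmoudi \& Wheeler \cite{HMW20}; see \cite{GH22} for vortex pairs. Right-angle corners of limiting rotating patches were predicted by Overman \cite{O86}. Singular boundary points were classified by Wang, Zhang \& Zhou \cite{WZZ23}, and rotating Euler patches with such corners were recently constructed by Huang, Tong \& Zheng \cite{HTZ26}. For the generalized surface quasi-geostrophic equations, G\'omez-Serrano \cite{G19} found non-radial \emph{stationary} patches by taking the inner radius of the annulus as the bifurcation parameter.

For $(QGSW)_\lambda$, rotating patches near discs and annuli were constructed in \cite{DHR19} and \cite{R23}; see also \cite{HXX25}. The stationary problem was studied by Baroncini, Garc\'ia \& Roulley \cite{BGR26}. The linearization at $\mathbb A_b$ is singular on the Fourier mode $n$ when
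\begin{equation}\label{det}
\mathcal D_n(\lambda,b)\triangleq\big[\Omega_n(\lambda)-b\Lambda_1\big]\big[\Lambda_1-b\Omega_n(\lambda b)\big]+b\Lambda_n^2
\end{equation}
vanishes, where
$$P_n\triangleq I_nK_n,\qquad\Omega_n\triangleq P_1-P_n,\qquad\Lambda_n\triangleq I_n(\lambda b)K_n(\lambda).$$
By an asymptotic study of this determinant, it is proved in \cite[Thm. 1.1]{BGR26} that $\m$-fold stationary patches bifurcate from some annulus if $\lambda$ is fixed and $\m$ is large, and for some $\lambda$ if the annulus is fixed and $\m$ is large. The thresholds on $\m$ are not explicit.

Our first result covers the whole range of parameters. The function $x\mapsto xK_1(x)$ decreases from $1$ to $0$, so for $\m\geqslant2$ there is a unique $\lambda_\m^*>0$ such that
$$\lambda^*_\m K_1(\lambda^*_\m)=1-\frac1\m\cdot$$

\begin{theo}\label{thm:local}\textbf{(Classification of the bifurcating annuli)}
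\begin{enumerate}[label=(\roman*)]
\item Let $\m\geqslant2$. If $0<\lambda\leqslant\lambda^*_\m$, then $\mathcal D_\m(\lambda,\cdot)$ has no zero in $(0,1)$. If $\lambda>\lambda_\m^*$, it has exactly one zero $b_{\m,\lambda}$ there, this zero is simple, and $b_{\m,\lambda}<b_{\m+1,\lambda}$. In this case a curve of non-annular, $\m$-fold, doubly-connected stationary patches of $(QGSW)_\lambda$ bifurcates from $\mathbb A_{b_{\m,\lambda}}$.
\item For all $\m\geqslant2$ and $b\in(0,1)$, the set $Z_\m(b)\triangleq\{\lambda>\lambda_\m^*:\ b_{\m,\lambda}=b\}$ is finite and non-empty. For fixed $b$ and large $\m$ it is a singleton. However, $Z_\m\big(1-\frac4{3\m}\big)$ has at least three elements for all large $\m$.
\item Let $\lambda>0$ and let $b\in(0,1)$ be different from all the $b_{\m,\lambda}$. Then every stationary patch of the form $\{re^{\ii\theta}:\ R_2(\theta)<r<R_1(\theta)\}$ with $\|R_1-1\|_{C^1}+\|R_2-b\|_{C^1}$ small enough is an annulus.
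\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item The best possible range in \cite[Thm. 1.1-(i)]{BGR26} is thus $\m>\big(1-\lambda K_1(\lambda)\big)^{-1}$. It contains every $\m\geqslant2$ when $\lambda>\lambda_2^*\approx1.26$.
\item The uniqueness in (ii), on the whole half-line $\lambda>0$, was conjectured in \cite[Rem. 2.4]{BGR26}. The last assertion of (ii) shows that it does not extend to all pairs $(\m,b)$.
\item No symmetry is assumed in (iii).
\end{enumerate}
\end{rem}

Our second result follows the solutions far from the annulus. We call a doubly-connected stationary patch $D$ \emph{regular} if it is bounded by two disjoint $C^1$ Jordan curves which surround the origin and on which $\nabla u_D\neq0$. We set $b(D)\triangleq\min_{\overline D}|x|$. Convergence and connectedness of patches refer to the distance $|D\triangle D'|$.

\begin{theo}\label{thm:global}\textbf{(Global branches and right-angle corners)}\\
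Let $\m\geqslant2$ and $\lambda>\lambda_\m^*$. There is a connected family $\mathscr C$ of regular $\m$-fold stationary patches of $(QGSW)_\lambda$, with $\max_{\overline D}|x|=1$, which contains $\mathbb A_{b_{\m,\lambda}}$ and no other annulus, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item At least one of the following alternatives occurs.
\begin{enumerate}[label=(\alph*)]
\item A sequence in $\mathscr C$ converges to a stationary patch $D_*$ whose boundary is $C^1$ outside a finite non-empty set of stagnation points. These points lie on the symmetry axes. Near each of them, $\partial D_*$ consists of two or four arcs, of class $C^1$ up to that point, which make the angle $\frac\pi4$ with the axis.
\item The inner boundary approaches the origin: $\inf_{D\in\mathscr C}b(D)=0$.
\end{enumerate}
\item There are $N(\lambda)$ and $C(\lambda)$ such that, for $\m\geqslant N(\lambda)$, we have $1-b(D)\leqslant C(\lambda)/\m$ on $\mathscr C$, and (a) occurs while (b) does not. Moreover $D_*$ is bounded by two disjoint Jordan curves. The outer one is $C^1$ and carries no stagnation point. The inner one has exactly $\m$ singular points, namely its points farthest from the origin, and the hole has a right angle at each of them.
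\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item If $D$ is stationary for $(QGSW)_\lambda$, then $\alpha D$ is stationary for $(QGSW)_{\lambda/\alpha}$. Hence, for every $\lambda>0$, there are non-radial $\m$-fold stationary patches for all $\m\geqslant2$, and stationary patches with exactly $\m$ right-angle corners for all $\m$ larger than an absolute constant.
\item For $\m<N(\lambda)$ we do not decide between (a) and (b). We also do not claim that $\mathscr C$ is a curve.
\end{enumerate}
\end{rem}

\subsection{Ideas of the proofs}
\textbf{Bifurcation analysis.} In Section \ref{sec:local}, we write the equation $\mathcal D_n=0$ as $(X-1)(Y-1)=W^2$, where $X$ and $Y$ decrease with $b$ and $W$ increases. A comparison with the translation mode $n=1$ forces $X,Y>1$ at any zero. The threshold, the uniqueness and the transversality follow without any expansion in $n$.

\medskip\noindent\textbf{Global continuation.} In Section \ref{sec:global}, the unknown is the function $u_D$, so that the boundaries need not be polar graphs. As in \cite{HMW20}, the sign of the angular derivative is the key qualitative property. We build it into a convex set and run Rabinowitz's argument \cite{R71} with the fixed point index, computed in the spirit of Dancer \cite{D83}. At a stagnation point of the limiting boundary, we track the harmonic quadratic part of $u_D$, an idea taken from Andersson, Shahgholian \& Weiss \cite{ASW10}.

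\medskip\noindent\textbf{Large symmetry.} In Section \ref{sec:large}, a Pohozaev identity confines the entire branch to a layer of width $O(1/\m)$. After rescaling, the patch becomes a periodic vortex layer. This layer has a conserved quantity, analogous to the flow force of water waves \cite{BL54}. Together with a concavity property, it excludes every stagnation point on the boundary except the tips of the hole.

\section{Bifurcation analysis}\label{sec:local}
In this section we prove Theorem \ref{thm:local}. Functions on the plane are often written in polar coordinates, and $\fint$ denotes the mean over a period. For $D$ of positive measure contained in the unit disc $\mathbb D$, we shall use the standard facts
\begin{equation}\label{basic}
-\Delta u_D+\lambda^2u_D=\mathbf 1_D,\qquad0<\lambda^2u_D<1,\qquad\|\nabla u_D\|_{L^\infty}\leqslant C|D|^{1/2}.
\end{equation}
Moreover the functions $u_D$ are bounded in $W^{2,p}$ for $1<p<\infty$, and they decay uniformly at infinity with their gradients.

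\subsection{Linearization at annuli}
Let $u_b\triangleq u_{\mathbb A_b}$, and let $\gamma_n$ be the Fourier coefficients of $\mathcal G$ given in \eqref{gamma}. The divergence theorem yields $u_b'(r)=b\gamma_1(r,b)-\gamma_1(r,1)$. Hence $u_b'(1)=-A$ and $u_b'(b)=bB$, with
$$A\triangleq P_1(\lambda)-b\Lambda_1>0,\qquad B\triangleq P_1(\lambda b)-\frac{\Lambda_1}b>0.$$
The signs come from the monotonicity of $xI_1(x)$ and $xK_1(x)$. For $n\geqslant1$, set
$$L_n\triangleq\begin{pmatrix}P_n(\lambda)/A&b\Lambda_n/A\\ \Lambda_n/(bB)&P_n(\lambda b)/B\end{pmatrix},\qquad\textnormal{so that}\qquad\det(\mathrm{Id}-L_n)=-\frac{\mathcal D_n}{bAB}\cdot$$
The entries of $L_n$ are positive and, by Appendix \ref{app:bessel}, they decrease strictly to $0$ with $n$. The same is therefore true of its largest eigenvalue $\mu_n=\mu_n(\lambda,b)$.

The next lemma shows how $L_n$ governs small perturbations. The parameters $t_k,\tau_k$ and the function $\phi\triangleq r^\m e^{-r^2}\cos(\m\theta)$ will only be needed in Section \ref{sec:global}.

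\begin{lem}\label{lem:tangent}
Let $(\alpha_k,\beta_k)\to(1,b)$ with $b\in(0,1)$, and let $U_k\triangleq u_{\{\beta_k<r<\alpha_k\}}$. Let
$$D_k=\{\beta_k-h_{2,k}(\theta)<r<\alpha_k+h_{1,k}(\theta)\}$$
with $h_k=(h_{1,k},h_{2,k})$ continuous. Let $t_k\to t$ in $[0,1]$ and $\tau_k\geqslant0$. Assume that $0<\varepsilon_k\triangleq\|h_k\|_{L^\infty}+\tau_k\to0$, and that $U_k+t_k(u_{D_k}-U_k)+\tau_k\phi$ is constant on each component of $\partial D_k$. Then a subsequence of $(h_k,\tau_k)/\varepsilon_k$ converges uniformly to some $(h,\tau)\neq0$, and the Fourier coefficients of $h$ satisfy
\begin{equation}\label{lin}
\forall n\geqslant1,\quad\widehat h(n)=tL_n\widehat h(n)+\tau\,\mathbf 1_{n=\m}\,e,
\end{equation}
where $e\in\mathbb R^2$ has positive entries.
\end{lem}
\begin{proof}
The measures $\nu_k\triangleq\varepsilon_k^{-1}(\mathbf 1_{D_k}-\mathbf 1_{\{\beta_k<r<\alpha_k\}})$ have variation at most $Cs$ in any disc of radius $s$. Since $|\nabla\mathcal G(x)|\leqslant\frac1{2\pi|x|}$, we have
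$$|\mathcal G(x-\zeta)-\mathcal G(x'-\zeta)|\leqslant C|x-x'|^{1/2}\big(|x-\zeta|^{-1/2}+|x'-\zeta|^{-1/2}\big).$$
Thus $w_k\triangleq\mathcal G*\nu_k$ is bounded in $C^{1/2}$, and we may assume that $w_k\to w$ locally uniformly and $\tau_k/\varepsilon_k\to\tau$. On the outer and inner boundaries respectively, the hypothesis reads
$$(A+o(1))\frac{h_{1,k}}{\varepsilon_k}=t_kw_k+\frac{\tau_k}{\varepsilon_k}\phi+\textnormal{const},\qquad(bB+o(1))\frac{h_{2,k}}{\varepsilon_k}=t_kw_k+\frac{\tau_k}{\varepsilon_k}\phi+\textnormal{const}.$$
The constants are bounded because all the other terms are. So $h_k/\varepsilon_k\to h$ uniformly along a subsequence, and $\|h\|_{L^\infty}+\tau=1$. Then $w$ is the potential of the densities $h_1$ and $h_2$ on the circles of radii $1$ and $b$. Its $n$-th Fourier coefficient is $\gamma_n(r,1)\widehat h_1(n)+b\gamma_n(r,b)\widehat h_2(n)$, and \eqref{lin} follows.
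\end{proof}

\subsection{Bifurcation with the inner radius}
\begin{prop}\label{prop:zero}
Let $n\geqslant2$. Then $\mathcal D_n(\lambda,b)=0$ if and only if $\mu_n(\lambda,b)=1$. If $\lambda\leqslant\lambda_n^*$, then $\mu_n>1$ for all $b\in(0,1)$. If $\lambda>\lambda_n^*$, there is $b_{n,\lambda}\in(0,1)$ such that $\mu_n-1$ has the sign of $b-b_{n,\lambda}$. Moreover $\partial_b\mathcal D_n(\lambda,b_{n,\lambda})>0$, and $b_{n,\lambda}$ increases strictly to $1$ with $n$.
\end{prop}
\begin{proof}
Set
$$p_1\triangleq A-P_n(\lambda)=\Omega_n(\lambda)-b\Lambda_1,\qquad p_2\triangleq B-P_n(\lambda b)=\Omega_n(\lambda b)-\Lambda_1/b,$$
so that $\mathcal D_n=b(\Lambda_n^2-p_1p_2)$. The eigenvalues of $\mathrm{Id}-L_n$ are real, with sum $p_1/A+p_2/B$ and product $(p_1p_2-\Lambda_n^2)/(AB)$. Therefore
\begin{equation}\label{crit}
\mu_n\leqslant1\quad\Longleftrightarrow\quad p_1>0,\quad p_2>0,\quad p_1p_2\geqslant\Lambda_n^2,
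\end{equation}
and in that case $\mu_n=1$ exactly when $p_1p_2=\Lambda_n^2$.
\step{Comparison with the translation mode}
The function $\gamma_n$ is the Green function of $-\frac1r\partial_rr\partial_r+\frac{n^2}{r^2}+\lambda^2$ in $L^2(r\,dr)$. Hence
$$P_n(\lambda)-2b\Lambda_n+b^2P_n(\lambda b)=\max_f\Big\{2f(1)-2bf(b)-\int_0^\infty\Big(f'^2+\Big(\frac{n^2}{r^2}+\lambda^2\Big)f^2\Big)r\,dr\Big\}.$$
The maximizer is not zero, so this quantity is strictly decreasing in $n\geqslant1$. For $n=1$ it equals $A+b^2B$. Thus, for $n\geqslant2$,
$$p_1+b^2p_2+2b\Lambda_n>0.$$
Suppose that $\mathcal D_n=0$, that is $p_1p_2=\Lambda_n^2$. If $p_1,p_2$ were negative, we would get $|p_1|+b^2|p_2|\geqslant2b\Lambda_n$, a contradiction. So they are positive, and $\mu_n=1$. The converse is clear.
\step{Monotonicity in $b$}
Define
$$X\triangleq\frac{\Omega_n(\lambda)}{bI_1(\lambda b)K_1(\lambda)},\qquad Y\triangleq\frac{b\,\Omega_n(\lambda b)}{I_1(\lambda b)K_1(\lambda)},\qquad W\triangleq\frac{I_n(\lambda b)K_n(\lambda)}{I_1(\lambda b)K_1(\lambda)}\in(0,1).$$
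Then $p_1=b\Lambda_1(X-1)$, $p_2=\Lambda_1(Y-1)/b$ and
$$\mathcal D_n=-b\Lambda_1^2\,H,\qquad H\triangleq(X-1)(Y-1)-W^2.$$
By \eqref{mono}, we have $\partial_bX<0$, $\partial_bY<0$ and $\partial_bW>0$. At $b=1$ we have $X=Y=1-P_n(\lambda)/P_1(\lambda)<1$, while as $b\to0$,
$$X\to+\infty,\qquad Y\to\frac{1-\frac1n}{\lambda K_1(\lambda)}\cdot$$
If $\lambda\leqslant\lambda_n^*$, then $Y<1$ on $(0,1)$, and $\mu_n>1$ by \eqref{crit}. If $\lambda>\lambda_n^*$, the set $\{X>1,\ Y>1\}$ is an interval $(0,b')$ with $0<b'<1$. On it $\partial_bH<0$, and $H$ goes from $+\infty$ to a negative value. So $H$ has exactly one zero $b_{n,\lambda}$ in this interval, $\partial_b\mathcal D_n>0$ at this zero, and \eqref{crit} gives the sign of $\mu_n-1$ on $(0,1)$. The last assertion holds because $\mu_n$ decreases strictly to $0$ with $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}-(i)]
Only the existence of the curve remains to be shown. We use the functional setting of \cite[Props. 2.1 and 2.2]{BGR26}, which builds on \cite{R23} and is valid for every $\m\geqslant2$. There, the boundaries are parametrized by conformal maps $z+f_1(z)$ and $bz+f_2(z)$, and the $\m$-fold stationary patches are the zeros of a functional $G(\lambda,b,f_1,f_2)$ between H\"older spaces. This functional vanishes at $f_1=f_2=0$ and has the regularity required in Theorem \ref{thm:CR}. Its linearization at the annulus is Fredholm of index zero, and acts on the $n$-th pair of Fourier coefficients, $n\geqslant1$, as $n\m M_{n\m}$, where
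$$M_n\triangleq\begin{pmatrix}\Omega_n(\lambda)-b\Lambda_1&b\Lambda_n\\-\Lambda_n&\Lambda_1-b\Omega_n(\lambda b)\end{pmatrix},\qquad\det M_n=\mathcal D_n.$$
Take $b=b_{\m,\lambda}$. By Proposition \ref{prop:zero}, $M_{n\m}$ is invertible for $n\geqslant2$, and $M_\m$ has rank one. The kernel is thus one-dimensional. Let $v$ and $y$ be right and left null vectors of $M_\m$. The adjugate of $M_\m$ is a multiple $\kappa\,vy^\top$, and Jacobi's formula gives
$$0\neq\partial_b\mathcal D_\m=\kappa\,y^\top(\partial_bM_\m)v.$$
The first pair of Fourier coefficients of any element of the range is orthogonal to $y$. Hence the transversality condition holds, and Theorem \ref{thm:CR} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}-(iii)]
Suppose that non-annular stationary patches $D_k$ tend to $\mathbb A_b$ in $C^1$. After small translations, the domain enclosed by the outer boundary has its centroid at the origin, that is $\int R_{1,k}^3e^{-\ii\theta}d\theta=0$. Apply Lemma \ref{lem:tangent} with $t_k=1$, $\tau_k=0$, and with $\alpha_k,\beta_k$ the means of $R_{1,k},R_{2,k}$. We get $h\neq0$ with $\widehat h(0)=0$ and $\widehat h_1(1)=0$. The first row of \eqref{lin} gives $\widehat h_2(1)=0$. For $n\geqslant2$ we have $\mathcal D_n\neq0$, so $\widehat h(n)=0$. Hence $h=0$, a contradiction.
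\end{proof}

\subsection{Dependence on the inverse Rossby radius}
\begin{proof}[Proof of Theorem \ref{thm:local}-(ii)]
The map $\lambda\mapsto b_{\m,\lambda}$ is analytic by the implicit function theorem. We fix $b\in(0,1)$ and use $X,Y,W$ with $n=\m$.
\step{Existence}
We have $Y<1$ at $\lambda=\lambda_\m^*$, hence also nearby. So $b_{\m,\lambda}<b$ for $\lambda$ close to $\lambda_\m^*$. As $\lambda\to\infty$, \eqref{large} shows that $X,Y\to\infty$, while $W<1$. So $b_{\m,\lambda}>b$ for large $\lambda$. Thus $Z_\m(b)$ is non-empty, compact and discrete.
\step{Uniqueness for large $\m$}
Choose $\lambda_{\max}$ such that $b_{2,\lambda}>b$ for all $\lambda\geqslant\lambda_{\max}$. As $b_{\m,\lambda}\geqslant b_{2,\lambda}$, we have $Z_\m(b)\subset(0,\lambda_{\max})$ for every $\m\geqslant2$. By \cite[Prop. 2.5]{BGR26}, the function $\mathcal D_\m(\cdot,b)$ has exactly one zero in $(0,\lambda_{\max})$ once $\m\geqslant N(b,\lambda_{\max})$.
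\step{Non-uniqueness}
Now take $b=1-\frac4{3\m}$ and $\lambda=\tau\m$ with $\tau>0$ fixed. Let $r,s\in\{b,1\}$, $d\triangleq\m|r-s|$ and $n/\m\to\nu$. The change of variable $\theta=y/\m$ in \eqref{gamma} and dominated convergence give
$$\m\gamma_n(r,s)\underset{\m\to\infty}{\longrightarrow}\frac1{2\pi}\int_{\mathbb R}K_0\big(\tau\sqrt{d^2+y^2}\big)\cos(\nu y)\,dy=\frac{e^{-d\sqrt{\tau^2+\nu^2}}}{2\sqrt{\tau^2+\nu^2}}\cdot$$
Using this for $n=1$ and $n=\m$, we obtain
$$\mu_\m\longrightarrow g(\tau)\triangleq\frac{\tau}{\sqrt{1+\tau^2}}\cdot\frac{1+e^{-\frac43\sqrt{1+\tau^2}}}{1-e^{-\frac43\tau}}\cdot$$
We have $g(0^+)=\frac34(1+e^{-4/3})<0.95$ and $g(\frac34)=\frac35\cdot\frac{1+e^{-5/3}}{1-e^{-1}}>1.12$. Fix $\tau_0\in(0,\frac34)$ with $g(\tau_0)<1$. For large $\m$, the function $\mu_\m(\cdot,b)-1$ is then positive at $\lambda_\m^*$, negative at $\tau_0\m$, positive at $\frac34\m$ and negative near infinity. It has at least three zeros.
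\end{proof}

\section{Global continuation}\label{sec:global}
This section contains the construction of $\mathscr C$ and the proof of Theorem \ref{thm:global}-(i). We fix $\m\geqslant2$ and $\lambda>\lambda^*_\m$. A function is \emph{symmetric} if it is even and $\frac{2\pi}\m$-periodic in $\theta$, and we set $\Sigma\triangleq\{r>0,\ 0<\theta<\frac\pi\m\}$.

\subsection{A fixed point formulation}
Consider the Banach space of symmetric $C^1$ functions on $\mathbb R^2$ which tend to $0$ at infinity with their gradient. Let $\mathcal K$ be its closed convex subset defined by $u_\theta\leqslant0$ in $\Sigma$. Note that $\phi\in\mathcal K$.

Let $\omega$ be symmetric, bounded and compactly supported, with $\partial_\theta\omega\leqslant0$ in $\Sigma$, and let $u=\mathcal G*\omega$. Then $-u_\theta$ is a supersolution of $-\Delta+\lambda^2$ in $\Sigma$ which vanishes on $\partial\Sigma$ and at infinity. By the maximum principle,
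\begin{equation}\label{MP}
\textnormal{either $u$ is radial,}\qquad\textnormal{or $u_\theta<0$ in $\Sigma$.}
\end{equation}

For $(b,u)\in(0,1)\times\mathcal K$, set $c_1\triangleq u(1,0)$ and $c_2\triangleq u(b,0)$. Let $\Gamma_1$ be the component of $\{u=c_1\}$ through $(1,0)$, and $\Gamma_2$ the component of $\{u=c_2\}$ through $(b,0)$. We write $(b,u)\in\mathcal U$ if the following conditions hold:
\begin{itemize}
\item $\Gamma_1$ and $\Gamma_2$ are disjoint Jordan curves surrounding the origin, with $\Gamma_2$ inside $\Gamma_1$;
\item on both curves, $\nabla u$ does not vanish and points into the region $D[b,u]$ between them.
\end{itemize}
By the implicit function theorem, $\mathcal U$ is open in $(0,1)\times\mathcal K$, and $D[b,u]$ depends continuously on $(b,u)$.

Let $(b,u)\in\mathcal U$ and $D=D[b,u]$. The image of $\Gamma_j$ under one of the symmetries is a component of the same level set, surrounds the origin and encloses the same area. It must therefore be $\Gamma_j$. A symmetric Jordan curve meets each mirror line in exactly two points. Hence $\Gamma_j\cap\overline\Sigma$ is one arc, going from the axis $\theta=0$ to a point $(\rho_j,\frac\pi\m)$. Its tangent is directed by $\nabla^\perp u$ for $j=2$ and by $-\nabla^\perp u$ for $j=1$, and $x\cdot\nabla^\perp u=-u_\theta\geqslant0$. So $r$ is non-decreasing along the inner arc and non-increasing along the outer one. In particular $b\leqslant\rho_2<\rho_1\leqslant1$, $b(D)=b$ and $\max_{\overline D}|x|=1$. Furthermore,
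\begin{equation}\label{dtheta}
\partial_\theta\mathbf 1_D=\frac{u_\theta}{|\nabla u|}\,\mathcal H^1|_{\partial D}\leqslant0\qquad\textnormal{in }\Sigma.
\end{equation}
By \eqref{MP}, the formula
$$T(b,u)\triangleq u_{D[b,u]}$$
defines a continuous map $T:\mathcal U\to\mathcal K$, and its range is relatively compact. We call $(b,u)\in\mathcal U$ a \emph{solution} if $u=T(b,u)$. In that case $D[b,u]$ is a regular stationary patch. Since $A,B>0$, the pairs $(b,u_b)$ are solutions, which we call \emph{trivial}. They are the only radial ones, so all the others satisfy $u_\theta<0$ in $\Sigma$.

\subsection{The global branch}
\begin{lem}\label{lem:index}
Let $b\neq b_{\m,\lambda}$. Then $(b,u_b)$ is not a limit of non-trivial solutions. The fixed point index of $T(b,\cdot)$ at $u_b$, relative to $\mathcal K$, equals $1$ if $b<b_{\m,\lambda}$ and $0$ if $b>b_{\m,\lambda}$.
\end{lem}
\begin{proof}
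Suppose that $(b_k,u_k)\to(b,u_b)$ in $\mathcal U$, $t_k\to t$ in $[0,1]$, $0\leqslant\tau_k\to0$, and
$$u_k=u_{b_k}+t_k\big(T(b_k,u_k)-u_{b_k}\big)+\tau_k\phi,\qquad(u_k,\tau_k)\neq(u_{b_k},0).$$
We claim that
\begin{equation}\label{claim}
t\mu_\m\leqslant1,\qquad\textnormal{with equality if all the $\tau_k$ vanish.}
\end{equation}
Indeed, $D[b_k,u_k]$ is as in Lemma \ref{lem:tangent}, with $\alpha_k=1$ and $\beta_k=b_k$. The functions $h_{j,k}$ are symmetric, vanish at $0$ and are non-increasing on $[0,\frac\pi\m]$. So are their rescaled limits $h_j$. Hence $\widehat h_j(\m)\geqslant0$, with equality only if $h_j=0$. Let $y$ be a left eigenvector of $L_\m$ for $\mu_\m$, with positive entries. By \eqref{lin},
$$(1-t\mu_\m)\,y\cdot\widehat h(\m)=\tau\,y\cdot e.$$
If $\tau>0$, this forces $t\mu_\m<1$. If $\tau=0$, then $h\neq0$, so $t\mu_\m=1$. This proves \eqref{claim}.

The choice $t_k=1$, $\tau_k=0$ gives the first assertion, by Proposition \ref{prop:zero}. If $b<b_{\m,\lambda}$, then $\mu_\m<1$. By \eqref{claim}, in a fixed neighborhood of $u_b$, the maps $u_b+t(T(b,\cdot)-u_b)$, $t\in[0,1]$, have no fixed point other than $u_b$. The index is that of a constant map, namely $1$. If $b>b_{\m,\lambda}$, then $\mu_\m>1$. By \eqref{claim}, the pair $(u_b,0)$ is isolated among the solutions $(u,\tau)$ of $u=T(b,u)+\tau\phi$ with $\tau\geqslant0$. There is thus no fixed point near $u_b$ for small $\tau>0$, and the index is $0$.
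\end{proof}

Let $\mathcal S$ consist of the non-trivial solutions together with the trivial solution at $b=b_{\m,\lambda}$, and let $\mathcal C$ be the component of this last point in $\mathcal S$. We define
$$\mathscr C\triangleq\{D[b,u]:\ (b,u)\in\mathcal C\}.$$

\begin{prop}\label{prop:noncompact}
Some sequence in $\mathcal C$ converges in $[0,1]\times\mathcal K$ to a point outside $\mathcal U$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:index}, $\mathcal S$ is closed in $\mathcal U$. It is relatively compact in $[0,1]\times\mathcal K$, hence locally compact. If the statement fails, $\mathcal C$ is a compact component of $\mathcal S$. It is then contained in a compact set $\mathcal Z\subset\mathcal S$ which is open in $\mathcal S$.

Over $\{b\neq b_{\m,\lambda}\}$, the set $\mathcal Z$ is open in the set of all solutions. The index of its slice $\mathcal Z_b$ is therefore constant on each side of $b_{\m,\lambda}$; see Appendix \ref{app:tools}. It is zero, since $\mathcal Z_b$ is empty for $b$ near $0$ or $1$. On the other hand, the union of $\mathcal Z$ with all the trivial solutions is open in the set of solutions, its complement $\mathcal S\setminus\mathcal Z$ being closed. So the index of $\mathcal Z_b\cup\{u_b\}$ does not depend on $b\in(0,1)$. By additivity, the index of $u_b$ is the same on both sides of $b_{\m,\lambda}$. This contradicts Lemma \ref{lem:index}.
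\end{proof}

\subsection{The limiting patch}
We first show that the area cannot tend to zero.

\begin{lem}\label{lem:lower}
Every non-trivial solution satisfies $\|\nabla u\|_{L^\infty(\Gamma_1)}\geqslant c\,b/\m$, where $c>0$ depends only on $\lambda$.
\end{lem}
\begin{proof}
The function $f\triangleq-u_\theta$ is positive in $\Sigma$, and by \eqref{dtheta} it solves $(-\Delta+\lambda^2)f=\frac f{|\nabla u|}\mathcal H^1|_{\partial D}$. Testing with $\varphi^2/f$, for $\varphi\in C_c^\infty(\Sigma)$, we find
$$\int_{\partial D}\frac{\varphi^2}{|\nabla u|}\,d\mathcal H^1\leqslant\int_\Sigma\big(|\nabla\varphi|^2+\lambda^2\varphi^2\big).$$
Let $z$ be a point of $\Gamma_1$ on the bisector of $\Sigma$. Its distance to $\partial\Sigma$ is at least $b/\m$. Take a standard cutoff $\varphi$ equal to $1$ on the disc of center $z$ and radius $s\triangleq\frac b{4\m}$, and supported in the double disc. The right-hand side is bounded by a constant, and $\Gamma_1$ has length at least $s$ in the smaller disc.
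\end{proof}

The limits of non-trivial solutions will belong to the following class.

\begin{defin}\label{def:gen}
A \emph{monotone patch} is a symmetric set $D$ such that $u=u_D$ satisfies $u_\theta<0$ in $\Sigma$, and for which there are $0<b<\rho_2\leqslant\rho_1<1$ with the following properties. Setting $J_2\triangleq[b,\rho_2]$ and $J_1\triangleq[\rho_1,1]$, we have
\begin{gather}
c_1\triangleq u(1,0)=u(\rho_1,\tfrac\pi\m),\qquad c_2\triangleq u(b,0)=u(\rho_2,\tfrac\pi\m),\qquad u(r,\tfrac\pi\m)\leqslant c_j\leqslant u(r,0)\quad\textnormal{for }r\in J_j,\label{levels}\\
D=\{r\in J_2,\ u>c_2\}\cup\{\rho_2<r<\rho_1\}\cup\{r\in J_1,\ u>c_1\}.\label{shape}
\end{gather}
In this setting we write $\Gamma_j\triangleq\{r\in J_j,\ u=c_j\}$. A \emph{singular point} is a critical point of $u$ on $\partial D=\Gamma_1\cup\Gamma_2$.
\end{defin}

Non-trivial solutions give monotone patches without singular points. We record three facts about a general monotone patch.

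First, $\Delta u>0$ in $\{r<b\}$ and in $\{r>1\}$. The maximum principle and Hopf's lemma give
\begin{equation}\label{hopf}
u\leqslant c_2\ \textnormal{ for }r\leqslant b,\qquad u\leqslant c_1\ \textnormal{ for }r\geqslant1,\qquad u_r(b,0)>0>u_r(1,0).
\end{equation}

Second, the function
\begin{equation}\label{F}
F\triangleq\begin{cases}c_2-c_1+(u-c_2)_+,&r\leqslant\rho_2,\\u-c_1,&\rho_2\leqslant r\leqslant\rho_1,\\(u-c_1)_+,&r\geqslant\rho_1,\end{cases}
\end{equation}
is Lipschitz, because $u\geqslant c_j$ on $\{r=\rho_j\}$, and $\nabla F=\mathbf 1_D\nabla u$. Hence $D$ is a stationary patch.

Third, $\Gamma_j\cap\overline\Sigma$ is a continuous graph $\theta=\Theta_j(r)$ over $J_j$. If it touches $\partial\Sigma$ at an interior point of $J_j$, then by \eqref{levels} the restriction of $u$ to that axis has a local extremum there, and the point is singular. For the same reason $(\rho_2,\frac\pi\m)$ is singular if $\rho_2=\rho_1$. Consequently, if there is no singular point, then $\Gamma_1,\Gamma_2$ are disjoint $C^1$ Jordan curves and $(b,u)\in\mathcal U$.

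\begin{prop}\label{prop:limit}
Let $(b_k,u_k)$ be non-trivial solutions converging to $(b,u)\notin\mathcal U$, with $b>0$. Then a subsequence of $D_k\triangleq D[b_k,u_k]$ converges to a monotone patch which has a singular point.
\end{prop}
\begin{proof}
We may assume that $\rho_{j,k}\to\rho_j$ and that $\mathbf 1_{D_k}\to\omega$ weakly-$*$ in $L^\infty$. Then $u=\mathcal G*\omega$, and \eqref{levels} passes to the limit. By Lemma \ref{lem:lower} and \eqref{basic}, we have $\omega\neq0$. In particular $b<1$.

Suppose that $u$ is radial. It is a positive multiple of $I_0(\lambda r)$ for $r\leqslant b$ and of $K_0(\lambda r)$ for $r\geqslant1$, so $u'(b)>0>u'(1)$. By \eqref{levels}, $u$ is constant on $J_1$ and on $J_2$, so these intervals are points. Thus $\omega=\mathbf 1_{\mathbb A_b}$ and $(b,u)\in\mathcal U$, which is excluded.

By \eqref{MP}, we therefore have $u_\theta<0$ in $\Sigma$. Then \eqref{levels} gives $b<\rho_2$ and $\rho_1<1$. The level sets of $u$ are negligible, so $\mathbf 1_{D_k}$ converges almost everywhere to the indicator function of the set \eqref{shape}. This set is a monotone patch, and it has a singular point because $(b,u)\notin\mathcal U$.
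\end{proof}

\subsection{Structure of the singular points}
\begin{prop}\label{prop:corner}
A monotone patch has finitely many singular points, all on the symmetry axes. Near each of them, $\partial D$ consists of two or four arcs, of class $C^1$ up to that point, which make the angle $\frac\pi4$ with the axis. If $\rho_2<\rho_1$ and the point is $(\rho_2,\frac\pi\m)$, there are two arcs, and the hole fills the right angle between them.
\end{prop}
\begin{proof}
Let $p=r_0e^{\ii\theta_0}\in\Gamma_j$ be singular. As $u_\theta<0$ in $\Sigma$, we may assume that $\theta_0\in\{0,\frac\pi\m\}$.
\step{Local form of the equation}
For small $z=x+\ii y$, set
$$v(z)\triangleq\pm r_0^{-2}\big(u(pe^z)-c_j\big),$$
with the sign $+$ if $\theta_0=\frac\pi\m$ and $-$ if $\theta_0=0$. Let $E$ be the complement of $D$ in the first case and $D$ in the second, seen in the variable $z$. Then $v$ is even in $y$, $v(0)=0$, $\nabla v(0)=0$, and by \eqref{basic},
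$$f\triangleq\Delta v=\mathbf 1_E-\kappa+O(|z|)\qquad\textnormal{for some }\kappa\in(0,1).$$
Hopf's lemma for the supersolution $-u_\theta$ gives $c_0>0$ such that, near the origin,
\begin{equation}\label{vy}
v_y\geqslant c_0\,y\qquad\textnormal{for }y\geqslant0.
\end{equation}
If $\theta_0=0$, then $r_0$ is interior to $J_j$, by \eqref{hopf} and since $u(\rho_j,0)>c_j$. If $\theta_0=\frac\pi\m$, then $r_0$ is interior to $J_j$ or equal to $\rho_j$. In all cases, up to a null set, $E=\{|y|<\Theta(x)\}$ with $\Theta\geqslant0$ continuous and $\Theta(0)=0$. Each of the two sides $\pm x>0$ is of one of two types. Either $E=\{v<0\}$ and $v(x,\Theta(x))=0$ on it, and we call it \emph{active}, or $\Theta\equiv0$ on it. At least one side is active.
\step{The quadratic part}
In a small disc $\{|z|<s_0\}$, the function $v$ is the sum of a harmonic function which is $O(|z|^2)$ and of
$$\frac1{2\pi}\int_{|\zeta|<s_0}\Big(\log\Big|1-\frac z\zeta\Big|+\operatorname{Re}\frac z\zeta\Big)f(\zeta)\,dA(\zeta).$$
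For $|\zeta|>2|z|$, the kernel equals $-\frac12\operatorname{Re}(z^2/\zeta^2)+O(|z/\zeta|^3)$. Rescaling, we obtain, as $s\to0$,
$$v_s(z)\triangleq s^{-2}v(sz)=-\frac1{4\pi}\operatorname{Re}\Big(z^2\int_{s<|\zeta|<s_0}\frac{f(\zeta)}{\zeta^2}\,dA(\zeta)\Big)+O(1)\qquad\textnormal{in }C^{1,1/2}_{\rm loc}(\mathbb R^2).$$
The constant $\kappa$ does not contribute to the integral, and the term $O(|\zeta|)$ contributes $O(1)$. For the term $\mathbf 1_E$, we may replace the annulus by $\{s<|\operatorname{Re}\zeta|<s_0\}$, with an error $O(1)$. Integrating on vertical segments, we get
\begin{equation}\label{expansion}
v_s=a(s)(y^2-x^2)+O(1)\quad\textnormal{in }C^{1,1/2}_{\rm loc},\qquad a(s)\triangleq\frac1{2\pi}\int_{s<|\xi|<s_0}\frac{\Theta(\xi)}{\xi^2+\Theta(\xi)^2}\,d\xi.
\end{equation}
\step{Divergence of $a$}
The function $a$ is monotone. Suppose that it is bounded. Then $|v|\leqslant C|z|^2$. On an active side, \eqref{vy} gives $\frac{c_0}2\Theta(x)^2\leqslant-v(x,0)$, so $\Theta(x)\leqslant C|x|$. It follows that $\int\Theta(\xi)\xi^{-2}d\xi<\infty$, and hence
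\begin{equation}\label{density}
|E\cap\{|z|<s\}|=o(s^2).
\end{equation}
A subsequence of $v_s$ then converges in $C^1_{\rm loc}$ to a function $v_0$, even in $y$, with $\Delta v_0=-\kappa$ and $|v_0|\leqslant C|z|^2$. Thus $v_0=\alpha x^2+\beta y^2$, where $\beta\geqslant0$ by \eqref{vy} and $\alpha=-\frac\kappa2-\beta<0$. So $\{v_0<0\}$ contains an open cone on each side, and in particular on an active side. This contradicts \eqref{density}.
\step{Conclusion}
We have shown that $a(s)\to\infty$, so $v_s/a(s)\to y^2-x^2$ in $C^1_{\rm loc}$ by \eqref{expansion}. Therefore $p$ is an isolated critical point, and the compact set of singular points is finite. On an active side, we get $\Theta(x)/|x|\to1$ and $\Theta'(x)=-v_x/v_y\to\operatorname{sgn}x$ as $x\to0$. Each active side thus carries two arcs as in the statement. At $(\rho_2,\frac\pi\m)$ with $\rho_2<\rho_1$, only the side $x<0$ is active, and $E$ is the hole.
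\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}-(i)]
If (b) fails, the limit in Proposition \ref{prop:noncompact} has $b>0$. Propositions \ref{prop:limit} and \ref{prop:corner} then give (a).
\end{proof}

\section{The end of the branch for large symmetry}\label{sec:large}
We now prove Theorem \ref{thm:global}-(ii). The parameter $\lambda$ is fixed, and the constants $c,C>0$ depend only on it. We denote by $\overline u(r)$ and $\eta(r)$ the angular means of $u$ and $\mathbf 1_D$, and we set $\widetilde u\triangleq u-\overline u$.

\subsection{Confinement in a thin layer}
\begin{prop}\label{prop:thin}
Every non-trivial solution with $b\geqslant\frac12$ satisfies
\begin{equation}\label{thin}
\frac c\m\leqslant|D|\leqslant\frac C\m,\qquad\|u\|_{L^\infty}\leqslant\frac C\m,\qquad\|\widetilde u\|_{L^\infty}\leqslant\frac C{\m^2},\qquad1-b\leqslant\frac C\m\cdot
\end{equation}
\end{prop}
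\begin{proof}
Let $\ell\triangleq\max(|J_1|,|J_2|)>0$.
\step{Mean and oscillating parts}
Since $\overline u(r)=\int_b^1\gamma_0(r,s)\eta(s)s\,ds$, we have
\begin{equation}\label{mean}
\overline u+|\overline u'|\leqslant C|D|,\qquad\overline u\geqslant c|D|\ \textnormal{ on }[0,1],\qquad\overline u'(b)\geqslant c|D|,\qquad-\overline u'(1)\geqslant c|D|,
\end{equation}
and $|\overline u''|\leqslant C$ on $[\frac12,1]$. Write $\mathbf 1_D=\sum_k\omega_k(r)e^{\ii k\m\theta}$. For $k\neq0$, the coefficient $\omega_k$ vanishes outside $J_1\cup J_2$. On these intervals $D$ meets each circle in $\m$ equal arcs, so $|\omega_k|\leqslant\min(\eta,\frac1{|k|})\leqslant(\eta/|k|)^{1/2}$. By \eqref{gammabound} and the Cauchy--Schwarz inequality, for $k\geqslant1$,
$$\int_b^1\gamma_{k\m}(r,s)|\omega_k(s)|s\,ds\leqslant\frac C{k\m}\min\Big\{\frac1{k^2\m},\ \frac\ell k,\ \frac{|D|^{1/2}}{k\,\m^{1/2}}\Big\}.$$
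We sum over $k$, and then interpolate with the bound $|\Delta\widetilde u|\leqslant2$. This gives
\begin{equation}\label{osc}
\|\widetilde u\|_{L^\infty}\leqslant\frac C{\m^2}\min\big\{1,\ \m\ell,\ (\m|D|)^{1/2}\big\},\qquad\|\nabla\widetilde u\|_{L^\infty}\leqslant C\|\widetilde u\|_{L^\infty}^{1/2}.
\end{equation}
\step{The area}
Lemma \ref{lem:lower}, \eqref{mean} and \eqref{osc} give $c\leqslant\m|D|+(\m|D|)^{1/4}$, hence $|D|\geqslant c/\m$. Next, $u$ takes the value $c_j$ on every circle of radius $r\in J_j$, so
\begin{equation}\label{flat}
|\overline u-c_j|\leqslant\|\widetilde u\|_{L^\infty}\quad\textnormal{and}\quad|u-c_j|\leqslant C\m^{-2}\qquad\textnormal{for }r\in J_j.
\end{equation}
By \eqref{mean} and the bound on $\overline u''$, the longer of the two intervals $J_j$ contains an interval of length $\min(\ell,c|D|)$ on which $|\overline u'|\geqslant c|D|$. Therefore
$$|D|\min(\ell,|D|)\leqslant C\min\big(\m^{-2},\ell/\m\big).$$
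Whether $\ell\leqslant|D|$ or not, this yields $|D|\leqslant C/\m$. The bound on $u$ follows from \eqref{mean} and \eqref{osc}.
\step{A Pohozaev identity}
With $F$ as in \eqref{F}, multiplying the equation in \eqref{basic} by $r^2u_r$ gives
$$\frac d{dr}\fint\Big(\frac{r^2u_r^2-u_\theta^2}2+r^2F-\frac{\lambda^2}2r^2u^2\Big)d\theta=r\fint(2F-\lambda^2u^2)\,d\theta.$$
For $r\in J_j$, set
$$S_j(r)\triangleq\fint\Big(\frac{r^2u_r^2-u_\theta^2}2+r^2(u-c_j)_+\Big)d\theta.$$
Integrating the identity from $0$ and from $\infty$ respectively, we find
\begin{align*}
S_2(r)&=\frac{\lambda^2r^2}2\fint(u^2-c_2^2)\,d\theta+\int_0^rs\fint\big(2(u-c_2)_++\lambda^2(c_2^2-u^2)\big)d\theta\,ds,\\
S_1(r)&=\frac{\lambda^2r^2}2\fint u^2\,d\theta+\int_r^\infty s\fint\big(\lambda^2u^2-2(u-c_1)\mathbf 1_D\big)d\theta\,ds.
\end{align*}
By \eqref{flat}, $|u^2-c_2^2|\leqslant C\m^{-3}$ over $J_2$. For $s\leqslant b$, \eqref{hopf} gives
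$$\fint(c_2^2-u^2)\,d\theta\geqslant c_2\big(\overline u(b)-\overline u(s)\big)\geqslant u(0)^2\big(I_0(\lambda b)-I_0(\lambda s)\big).$$
In $S_1$, the negative term is at most $C|D|\m^{-2}$ in absolute value. Using \eqref{mean}, we conclude that
\begin{equation}\label{Slower}
S_j(r)\geqslant c\,\m^{-2}-C\m^{-3}\qquad\textnormal{for }r\in J_j,\quad j\in\{1,2\}.
\end{equation}
\step{The width}
Suppose that $\m|J_j|\to\infty$ along a sequence of solutions, so that $\m\to\infty$. Cut $J_j$ into $\lfloor(\m|J_j|)^{1/2}\rfloor$ equal intervals. Since $|D|\leqslant C/\m$, one of them, $J'$, satisfies $\m\int_{J'}\eta\,dr\to0$, while $\m|J'|\to\infty$. Let $r_\m$ be its midpoint and
$$w_\m(x,y)\triangleq\m^2\big(u(r_\m e^{x/\m},y/\m)-c_j\big).$$
These functions are $2\pi$-periodic in $y$ and vanish somewhere on $\{x=0\}$. By \eqref{flat}, they are uniformly bounded on sets which exhaust the cylinder. Moreover $\Delta w_\m=r^2(\lambda^2u-\mathbf 1_D)$ is bounded there and tends to $0$ in $L^1_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a bounded harmonic function with a zero, hence to $0$. Then $\m^2S_j(r_\m)\to0$, contradicting \eqref{Slower}. Thus $\ell\leqslant C/\m$. As $\rho_1-\rho_2\leqslant C|D|$, we get $1-b\leqslant C/\m$.
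\end{proof}

\subsection{Location of the singular points}
\begin{prop}\label{prop:tips}
For $\m$ large enough, the following holds. If a monotone patch satisfies \eqref{thin} and has a singular point, then $\rho_2<\rho_1$, and the singular points are exactly the $\m$ rotations of $(\rho_2,\frac\pi\m)$.
\end{prop}
\begin{proof}
Take any sequence of such patches with $\m\to\infty$. It suffices to prove the conclusion along a subsequence.
\step{The limiting layer}
Set $x=\m\log r$, $y=\m\theta$ and $V_\m\triangleq\m^2(u-c_1)$. Then $V_\m(0,0)=0$ and $\Delta V_\m=r^2(\lambda^2u-\mathbf 1_D)$. By \eqref{thin} and \eqref{mean}, we may assume that
$$V_\m\to V\ \textnormal{ in }C^1_{\rm loc},\quad\m\log b\to x_0,\quad\m\log\rho_j\to x_j,\quad\m^2(c_2-c_1)\to\delta,\quad\frac{\m|D|}{2\pi}\to\sigma>0.$$
Here $x_0\leqslant x_2\leqslant x_1\leqslant0$, and $\Delta V=-\omega$, where $0\leqslant\omega\leqslant1$ is supported in $\{x_0\leqslant x\leqslant0\}$. The mean $\overline V(x)$ is concave and $V-\overline V$ is bounded. The formula for $\overline u$ shows that
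$$\overline V'=a_-\triangleq\sigma\lambda I_1(\lambda)K_0(\lambda)\quad\textnormal{for }x\leqslant x_0,\qquad-\overline V'=a_+\triangleq\sigma\lambda I_0(\lambda)K_1(\lambda)\quad\textnormal{for }x\geqslant0.$$
Since $I_1<I_0$ and $K_0<K_1$, we have $0<a_-<a_+$.

The singular points accumulate at a critical point of $V$ with $x\in[x_0,x_2]\cup[x_1,0]$. If $V$ did not depend on $y$, it would be constant on these two intervals by \eqref{levels}. They would then reduce to the points $x_0$ and $0$, where $V_x\neq0$. This is impossible. So $-V_y$, which is non-negative and superharmonic in $\{0<y<\pi\}$, is positive there. As in Proposition \ref{prop:limit}, it follows that $\omega$ is the indicator function of
$$\{x_0<x<x_2,\ V>\delta\}\cup\{x_2<x<x_1\}\cup\{x_1<x<0,\ V>0\}.$$
\step{The flow force}
The limit $\mathsf F$ of $\m^2F$ satisfies $\nabla\mathsf F=\omega\nabla V$. Hence the quantity
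$$\mathsf S\triangleq\fint\Big(\frac{V_x^2-V_y^2}2+\mathsf F\Big)dy$$
has derivative $\fint V_x(\Delta V+\omega)\,dy=0$ with respect to $x$. Outside $[x_0,0]$, the function $V-\overline V$ is bounded, harmonic and of zero mean, so it decays with its gradient. Also $\mathsf F=\delta$ for $x\leqslant x_0$ and $\mathsf F=0$ for $x\geqslant0$. Letting $x\to\pm\infty$, we obtain
\begin{equation}\label{force}
\mathsf S=\frac{a_-^2}2+\delta=\frac{a_+^2}2\cdot
\end{equation}
In particular $\delta>0$. For large $\m$ we thus have $c_2>c_1$, and so $\rho_2<\rho_1$ by \eqref{levels}.
\step{The axis $y=\pi$}
Fix $L>|x_0|+1$. In $\{0<y<\pi\}$, the function $-\partial_yV_\m$ is a non-negative supersolution of $-\Delta+\lambda^2r^2\m^{-2}$. For large $\m$, it is bounded below by a fixed positive number on $\{|x|\leqslant2L,\ y=\frac\pi2\}$. We compare it with a small multiple of the subsolution $\cos(\frac{\pi x}{4L})\sinh(\pi-y)$. This gives $c_0>0$, independent of $\m$, such that
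$$-\partial_yV_\m\geqslant c_0(\pi-y)\qquad\textnormal{for }|x|\leqslant L,\quad\tfrac\pi2\leqslant y\leqslant\pi.$$
Since $\Delta V_\m\leqslant C/\m$ there and $\partial_yV_\m(x,\pi)=0$, we get, for small $\varepsilon>0$,
$$\frac{d^2}{dx^2}\,\frac1\varepsilon\int_{\pi-\varepsilon}^\pi V_\m\,dy=\frac1\varepsilon\int_{\pi-\varepsilon}^\pi\Delta V_\m\,dy+\frac{\partial_yV_\m(x,\pi-\varepsilon)}\varepsilon\leqslant\frac C\m-c_0.$$
Letting $\varepsilon\to0$ shows that, for large $\m$, the function $u(\cdot,\frac\pi\m)$ is strictly concave in $\log r$ on $[b,1]$. By \eqref{levels}, its derivative at $\rho_2$ is non-negative, so it is positive on $[b,\rho_2)$. Its value $c_1$ at $\rho_1$ is smaller than its value $c_2$ at $\rho_2$, so its derivative is negative on $[\rho_1,1]$. The only possible singular point on this axis is therefore $(\rho_2,\frac\pi\m)$.
\step{The axis $y=0$}
Suppose that $\Gamma_2$ has a singular point on this axis for infinitely many $\m$. In the limit, we get $x_*\in[x_0,x_2]$ with $V(x_*,0)=\delta$ and $\nabla V(x_*,0)=0$. We have $x_*\neq x_2$, because $V(x_2,0)>V(x_2,\pi)=\delta$. In $\{x<x_0\}$, the function $V$ is harmonic, non-constant and at most $\delta=V(x_0,0)$. Hopf's lemma gives $V_x(x_0,0)>0$. Hence $x_*\neq x_0$, and $\omega$ has positive mass in $\{x<x_*\}$, so that $\overline V'(x_*)<a_-$. Moreover $\overline V(x_*)<\delta<\overline V(x_2)$, and $\overline V$ is concave. Altogether,
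\begin{equation}\label{slope}
0<\overline V'(x_*)<a_-.
\end{equation}
On the circle $\{x=x_*\}$ we have $V\leqslant\delta$, hence $\mathsf F=\delta$. So \eqref{force} gives
\begin{equation}\label{equal}
\fint(V_x^2-V_y^2)(x_*,y)\,dy=a_-^2.
\end{equation}
Write $V-\overline V=V^-+V^+$, where $V^\pm$ is the bounded periodic solution, with zero mean in $y$, of
$$-\Delta V^\pm=\Big(\omega-\fint\omega\,dy\Big)\mathbf 1_{\{\pm(x-x_*)>0\}}.$$
Both right-hand sides are even in $y$ and non-increasing on $(0,\pi)$. By the maximum principle, $V_y^\pm\leqslant0$ for $0<y<\pi$, so $V_y^-V_y^+\geqslant0$ everywhere. Each $V^\pm$ is harmonic and decaying on one side of $\{x=x_*\}$. On this circle we thus have $V_x^\pm=\pm|\partial_y|V^\pm$, where $|\partial_y|$ is the Fourier multiplier $|k|$. Parseval's identity and \eqref{slope} yield, at $x=x_*$,
$$\fint(V_x^2-V_y^2)\,dy=\overline V'(x_*)^2-4\fint V_y^-V_y^+\,dy<a_-^2.$$
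This contradicts \eqref{equal}.

The argument for $\Gamma_1$ is the mirror image. A singular point would give $x_*\in(x_1,0)$ with $V(x_*,0)=0$. Then $\overline V(x_*)<0<\overline V(x_1)$, and we get $-a_+<\overline V'(x_*)<0$ in place of \eqref{slope}. Now $\mathsf F=0$ on $\{x=x_*\}$, so \eqref{equal} holds with $a_+$ in place of $a_-$, and the same contradiction follows.

Since the patch has a singular point, the conclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}-(ii)]
For large $\m$ we have $b_{\m,\lambda}>\frac12$ by Proposition \ref{prop:zero}, and no non-trivial solution has $b=\frac12$ by Proposition \ref{prop:thin}. As $\mathcal C$ is connected, $b>\frac12$ on $\mathcal C$. So \eqref{thin} holds for its non-trivial elements, and by continuity on all of $\mathcal C$. Alternative (b) is thus excluded, and the monotone patch $D_*$ given by Proposition \ref{prop:limit} also satisfies \eqref{thin}.

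By Proposition \ref{prop:tips}, we have $\rho_2<\rho_1$, and the singular points of $D_*$ are the $\m$ tips of the hole. In particular, the graphs $\Theta_j$ meet the axes only at their endpoints, so $\Gamma_1$ and $\Gamma_2$ are disjoint Jordan curves. Proposition \ref{prop:corner} gives the right angles.
\end{proof}

\appendix
\section{Facts on modified Bessel functions}\label{app:bessel}
We refer to \cite[Ch. 9]{AS64} and \cite{W95} for the classical formulas below. By the addition theorem, for $r,s>0$ and $n\geqslant0$,
\begin{equation}\label{gamma}
\gamma_n(r,s)\triangleq\int_{-\pi}^\pi\mathcal G(r-se^{\ii\theta})\cos(n\theta)\,d\theta=I_n\big(\lambda\min(r,s)\big)K_n\big(\lambda\max(r,s)\big).
\end{equation}
Writing $\mathcal G$ as the Laplace transform of the heat kernel, we also get
$$\gamma_n(r,s)=\int_0^\infty e^{-\lambda^2t-\frac{r^2+s^2}{4t}}\,I_n\Big(\frac{rs}{2t}\Big)\frac{dt}{2t}\cdot$$
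Since $0<I_{n+1}<I_n$, the number $\gamma_n(r,s)$ is strictly decreasing in $n$. It is also decreasing in $\lambda$, and letting $\lambda\to0$ gives, for $n\geqslant1$,
\begin{equation}\label{gammabound}
0<\gamma_n(r,s)\leqslant\frac1{2n}\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^n.
\end{equation}
For $n\geqslant2$ and $x>0$, we have
\begin{equation}\label{mono}
\Omega_n(x)>0>\Omega_n'(x),\qquad\Big(\frac{I_1(x)}x\Big)'>0,\qquad\Big(\frac{I_n(x)}{I_1(x)}\Big)'>0,\qquad\big(xK_1(x)\big)'=-xK_0(x)<0.
\end{equation}
The first property follows from the heat kernel formula for $\gamma_1(1,1)-\gamma_n(1,1)$, and the second from the power series of $I_1$. The third follows from the identity $\big(x(I_n'I_1-I_nI_1')\big)'=(n^2-1)I_nI_1/x$, a consequence of Bessel's equation.

As $x\to0$, we have $I_1(x)\sim\frac x2$, $xK_1(x)\to1$ and $P_n(x)\to\frac1{2n}$. As $x\to\infty$, we have $P_n(x)=\frac1{2x}\big(1-\frac{4n^2-1}{8x^2}+O(x^{-4})\big)$. Together with the leading asymptotics of $I_1$ and $K_1$, this gives, for fixed $n\geqslant2$ and $b\in(0,1)$,
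\begin{equation}\label{large}
\Omega_n(x)\underset{x\to\infty}{\sim}\frac{n^2-1}{4x^3},\qquad\Lambda_1\underset{\lambda\to\infty}{=}O\big(e^{-\lambda(1-b)}\big).
\end{equation}

\section{Tools from bifurcation theory}\label{app:tools}
\begin{theo}[Crandall--Rabinowitz \cite{CR71}]\label{thm:CR}
Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $G$ be a $C^1$ map from a neighborhood of $(b_0,0)$ in $\mathbb R\times\mathcal X$ to $\mathcal Y$, with $G(b,0)=0$ and $\partial_b\partial_fG$ continuous. Assume that $\partial_fG(b_0,0)$ is Fredholm of index zero, that its kernel is spanned by some $f_0\neq0$, and that $\partial_b\partial_fG(b_0,0)f_0$ is not in its range. Then the zeros of $G$ near $(b_0,0)$ form the line $f=0$ and a continuous curve $s\mapsto\big(b(s),sf_0+o(s)\big)$ with $b(0)=b_0$.
\end{theo}

We also use the fixed point index of compact maps relative to a closed convex set $\mathcal K$; see \cite[Sec. 11]{A76}. It is defined for every compact set of fixed points which is open in the set of all fixed points. It is additive, equals $1$ for a constant map and $0$ for the empty set. It is homotopy invariant in the following sense. Let $I$ be a compact interval, and let $T$ be a continuous map with relatively compact range from an open subset of $I\times\mathcal K$ to $\mathcal K$. If $\mathcal Z$ is a compact and relatively open subset of $\{(t,u):\ T(t,u)=u\}$, then the index of the slice $\mathcal Z_t$ does not depend on $t\in I$.

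\end{document}
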